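\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Homogeneous lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable lattice is homogeneous if its automorphisms realise all isomorphisms between its finitely generated sublattices. We prove that a homogeneous lattice is either distributive or satisfies no non-trivial lattice identity. This extends the theorem of Day and Je\v{z}ek from varieties to arbitrary amalgamation classes. We deduce that there are exactly three $\aleph_0$-categorical homogeneous lattices, and show that, up to elementary equivalence, no other lattice has quantifier elimination. In contrast, we construct $2^{\aleph_0}$ locally finite homogeneous lattices.
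\end{abstract}

\maketitle

\section{Introduction}

We call a countable structure \textit{homogeneous} when each isomorphism from one finitely generated (f.g.) substructure onto another is the restriction of an automorphism. A structure is \textit{locally finite} if its f.g.\ substructures are finite, and \textit{uniformly locally finite} (ULF) if their size is bounded in terms of the number of generators. Every $\aleph_0$-categorical structure is ULF. Conversely, a homogeneous ULF structure of finite signature is $\aleph_0$-categorical and has quantifier elimination \cite[Section 6.4]{Hodges}. Quantifier elimination alone does not imply local finiteness, as algebraically closed fields show.

The homogeneous partial orders were determined by Schmerl \cite{Schmerl}, the homogeneous semilattices by Droste, Kuske and Truss \cite{DKT}, and the homogeneous bands by Quinn-Gregson \cite{QG}. In the last case homogeneity forces an identity, since every homogeneous band is regular. Groups and rings behave differently: each of these classes has $2^{\aleph_0}$ members which are homogeneous and $\aleph_0$-categorical \cite{CSW}.

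For lattices, the classical result is that of Day and Je\v{z}ek \cite{DJ}, which completed work of Gr\"atzer, J\'onsson and Lakser \cite{GJL}. It states that only three varieties have the amalgamation property: those of trivial lattices, of distributive lattices and of all lattices. This does not determine the homogeneous lattices, whose ages need not be closed under direct products or homomorphic images. Abogatma and Truss \cite{AT} list four locally finite examples: the trivial lattice, the chain $\mathbb Q$, the generic distributive lattice $\mathbb D$ and the generic locally finite lattice. They construct $2^{\aleph_0}$ further homogeneous lattices, none of them locally finite, and conjecture that a homogeneous modular lattice is distributive. The conjecture was proved by Herrmann \cite{Herrmann}. To our knowledge it has remained open whether a non-distributive homogeneous lattice can satisfy some other identity, whether it can be $\aleph_0$-categorical, and whether the list of four locally finite examples is complete.

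In this paper we answer all three questions. Our main result is that \textit{a homogeneous lattice which satisfies a non-trivial identity is trivial or isomorphic to $\mathbb Q$ or $\mathbb D$}. The Day--Je\v{z}ek theorem therefore holds with no closure assumption other than closure under sublattices. It follows that these three are the only $\aleph_0$-categorical homogeneous lattices, and we show that they account for all lattices with quantifier elimination. The bound on the size of f.g.\ sublattices is essential here, for we also find $2^{\aleph_0}$ locally finite homogeneous lattices.

Two of our ideas have parallels in the classification of homogeneous bands \cite{QG}. The first is to decide which identities hold by moving very small subalgebras around with automorphisms. The second is to assemble an automorphism from automorphisms of two parts which agree where the parts meet. In \cite{QG} the parts are the factors of a spined product, which share their structure semilattice. Here they are the two halves of a Hall--Dilworth gluing, which share an interval. This allows us to solve a problem about joins and a problem about meets separately, and then to obtain a common solution. The use of gluings in amalgamation arguments goes back at least to \cite{GJL,DJ}, and our induction on terms follows Whitman's analysis of free lattices \cite{Whitman}.

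Section 2 contains the lattice theory that we need. In Section 3 we prove the patching result just described and recall the distributive case, and in Section 4 we give a short proof of Herrmann's theorem. Section 5 treats the non-modular case and contains the main argument. Quantifier elimination is studied in Section 6, which ends with the classification theorem. The locally finite examples are built in Section 7.

\section{The theory of lattices}

Lattices are non-empty and have signature $\{\wedge,\vee\}$. We refer to \cite{Gratzer} for standard facts. An identity is \textit{non-trivial} if it fails in some lattice. Maps are written on the right, $\langle X\rangle$ is the sublattice generated by $X$, and $x\perp y$ means that $x$ and $y$ are incomparable. We put $\up a=\{x:x\geq a\}$ and $\dn a=\{x:x\leq a\}$. Note that $\dn a\cup\up b$ is always a sublattice.

Let $C_n$ be the chain $0<1<\dots<n-1$. A \textit{square} is a copy of $C_2^2$ and a \textit{cube} is a copy of $C_2^3$. A \textit{pentagon} is a triple $(p,b,x)$ with
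\[ p<b,\qquad p\vee x\geq b,\qquad b\wedge x\leq p. \]
It generates a copy of $N_5$, whose \textit{long side} is the chain $b\wedge x<p<b<b\vee x$. A lattice is modular if and only if it has no pentagon. A modular lattice which is not distributive contains $M_3$.

Equations of the form $(z\vee d)\wedge e=z$ will occur often. Such an equation remains true when $d$ is decreased, and we use this without comment.

\begin{lemma}\label{ladder}
Let $C$ be a finite chain in a lattice, with greatest element $e$. Suppose that $d\not\leq e$ and that $(z\vee d)\wedge e=z$ for all $z\in C$. Then $(z,0)\mapsto z$, $(z,1)\mapsto z\vee d$ is an embedding of $C\times C_2$.
\end{lemma}

\begin{proof}
Joins are clearly preserved, and each layer is a chain. For $z,z'\in C$ we have $(z\vee d)\wedge z'=(z\vee d)\wedge e\wedge z'=z\wedge z'$, so meets are preserved. The elements $z\vee d$ are distinct and none of them is below $e$.
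\end{proof}

\begin{definition}
Let $u\leq v$. A \textit{gluing over $[u,v]$} is a pair of sublattices $A\subseteq\up u$ and $B\subseteq\dn v$, both containing $u$ and $v$, such that $A\cap[u,v]=B\cap[u,v]$. This set is $A\cap B$, and we call it the \textit{overlap}.
\end{definition}

The next lemma describes the construction of Hall and Dilworth \cite{HD} from the inside.

\begin{lemma}\label{glue}
If $(A,B)$ is a gluing with overlap $M$, then $A\cup B$ is a sublattice. If $(A',B')$ is a second gluing with overlap $M'$, then any isomorphisms $A\to A'$ and $B\to B'$ which restrict to the same bijection $M\to M'$ combine to give an isomorphism $A\cup B\to A'\cup B'$.
\end{lemma}

\begin{proof}
Let $x\in A$ and $y\in B$. Then $y\vee u$ and $x\wedge v$ lie in $M$, and
\[ x\vee y=x\vee(y\vee u),\qquad x\wedge y=(x\wedge v)\wedge y. \]
So every join and meet is computed by operations inside $A$ and inside $B$.
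\end{proof}

An \textit{amalgamation class} is a non-empty class $\mathcal K$ of f.g.\ lattices, closed under isomorphism and under f.g.\ sublattices, with the following property: given embeddings $f_i:A\to B_i$ $(i=1,2)$ in $\mathcal K$, there are $D\in\mathcal K$ and embeddings $g_i:B_i\to D$ with $f_1g_1=f_2g_2$. Taking $A$ trivial shows that any two members embed in a third. The \textit{age} of a lattice is the class of f.g.\ lattices which embed in it.

\begin{theorem}[Fra\"iss\'e; see {\cite[Section 6.1]{Hodges}}]
An amalgamation class with countably many isomorphism types is the age of a homogeneous lattice, called its limit. Homogeneous lattices with the same age are isomorphic.
\end{theorem}

The finite lattices form an amalgamation class by the argument of J\'onsson \cite{Jonsson}, and so do the finite distributive lattices (see \cite{AT}). The limit of the second class is $\mathbb D$.

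\section{Homogeneous lattices}

Let $L$ be homogeneous and let $A\subseteq B$ be finite lattices such that $B$ embeds in $L$. Then every embedding of $A$ in $L$ extends to $B$. Thus, to find elements in a prescribed position relative to a finite sublattice, \textit{it is enough to find them for one copy of that sublattice}. Most of our proofs take this form.

\begin{lemma}\label{basic}
Let $L$ be a non-trivial homogeneous lattice.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $L$ is dense and has no least or greatest element.
\item If $A$ is finite and $A\times C_2$ embeds in $L$, then so does $A\times C_n$ for every $n$.
\item If $L$ is not a chain, then $L$ is relatively complemented and every $C_m\times C_n$ embeds in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Automorphisms act transitively on elements, so no element is least or greatest. Hence there is a chain $a<b<c$, and every two-element chain is a copy of $\{a,c\}$.

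(ii) Take a copy of $A\times C_n$, and extend its top layer to a copy of $A\times C_2$ in which it is the bottom layer. The two copies form a gluing, and their union is isomorphic to $A\times C_{n+1}$ by Lemma \ref{glue}.

(iii) There is a square in $L$, and it contains a chain $a<b<c$ in which $b$ has a complement in $[a,c]$. The same then holds for all three-element chains. For the last claim apply (ii) with $A=C_2$, and then with $A=C_m$.
\end{proof}

The next result plays the part that the patching of automorphisms of a spined product plays in \cite{QG}. The sublattices $A$ and $B$ in it may be infinite.

\begin{proposition}[Patching]\label{patch}
Let $(A,B)$ be a gluing of f.g.\ sublattices of a homogeneous lattice $L$, with finite overlap $M$. Let $\mathbf z$ and $\mathbf z'$ be finite tuples, and suppose that some isomorphism $\langle M,\mathbf z'\rangle\to\langle M,\mathbf z\rangle$ fixes $M$ pointwise and sends $\mathbf z'$ to $\mathbf z$. Then there is a tuple which satisfies the same formulas as $\mathbf z$ with parameters in $A$, and the same formulas as $\mathbf z'$ with parameters in $B$.
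\end{proposition}

\begin{proof}
Extend the given isomorphism to an automorphism $\theta$. Then $(A,B\theta)$ is also a gluing with overlap $M$. By Lemma \ref{glue}, the identity on $A$ and the restriction of $\theta$ to $B$ combine to give an isomorphism $A\cup B\to A\cup B\theta$. Extend it to an automorphism $\phi$, and put $\mathbf z''=\mathbf z\phi^{-1}$. Now $\phi$ fixes $A$ pointwise and sends $\mathbf z''$ to $\mathbf z$, while $\phi\theta^{-1}$ fixes $B$ pointwise and sends $\mathbf z''$ to $\mathbf z'$.
\end{proof}

The distributive case is well known.

\begin{proposition}\label{distributive}
A homogeneous distributive lattice $L$ is trivial or is isomorphic to $\mathbb Q$ or $\mathbb D$.
\end{proposition}

\begin{proof}
If $L$ is a non-trivial chain then $L\cong\mathbb Q$ by Lemma \ref{basic} (i). If $L$ is not a chain, take $c_0<\dots<c_n$ and let $a_i$ be a complement of $c_{i-1}$ in $[c_0,c_i]$. The $a_i$ are the atoms of a copy of $C_2^n$. So every finite distributive lattice embeds in $L$, and $L$ has the same age as $\mathbb D$.
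\end{proof}

\section{Homogeneous modular lattices}

The result of this section is due to Herrmann \cite{Herrmann}. We include a proof for completeness and claim no novelty for it; the use of coordinatisation in this setting goes back to \cite{GJL}. Recall that elements $a_1,\dots,a_n$ of a modular lattice with least element $0$ are \textit{independent} if $(a_1\vee\dots\vee a_{i-1})\wedge a_i=0$ for all $i>1$. Elements $a$ and $b$ are \textit{perspective} if they have a common complement in $[0,a\vee b]$.

\begin{theorem}[von Neumann {\cite[Part II]{vN}}]\label{coord}
Let $K$ be a complemented modular lattice whose greatest element is the join of $n\geq4$ independent, pairwise perspective, non-zero elements. Then, for some non-zero regular ring $R$ with identity, $K$ is isomorphic to the lattice of f.g.\ submodules of the right $R$-module $R^n$, under sum and intersection.
\end{theorem}

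\begin{proposition}[\cite{Herrmann}]\label{modular}
A homogeneous modular lattice is distributive.
\end{proposition}

\begin{proof}
Suppose that $L$ is homogeneous and modular and contains $M_3$. Then every square extends to a copy of $M_3$. Take $c_0<\dots<c_6$ and let $a_i$ be a complement of $c_{i-1}$ in $[c_0,c_i]$. The $a_i$ are independent and pairwise perspective in $[c_0,c_6]$. By Theorem \ref{coord} we may identify this interval with the lattice of f.g.\ submodules of $R^6$.

Let $f_2$ and $f_3$ be the companion matrices of $X^2-X+1$ and $X^3-X+1$. Both polynomials take the value $1$ at $0$ and at $1$, so $f_k$ and $1-f_k$ are invertible over $\mathbb Z$. For $k=2,3$ consider the following submodules of $R^k\oplus R^k\subseteq R^6$:
\[ x=R^k\oplus0,\quad y=0\oplus R^k,\quad z=\{(a,a):a\in R^k\},\quad w=\{(a,f_ka):a\in R^k\}. \]
They are pairwise complementary in $R^k\oplus R^k$. Hence an automorphism of $L$ sends the quadruple for $k=2$ to the quadruple for $k=3$.

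For $P\in[x\wedge y,x]$ put $P'=(((P\vee w)\wedge y)\vee z)\wedge x$. Identifying $x$ with $R^k$, we have $P'=f_kP$. If $k=2$ then $f_2^2=f_2-1$, so $P''\leq P\vee P'$ for every $P$. If $k=3$ and $P$ is the first coordinate submodule, then $P'$ and $P''$ are the second and third, so $P''\not\leq P\vee P'$. This is a contradiction.
\end{proof}

\section{Homogeneous non-modular lattices}

Throughout this section $L$ is a homogeneous lattice containing a pentagon. The dual of $L$ satisfies the same hypothesis, so the dual of each result is also available.

\subsection{Small configurations}

We first show that a join can be made large, and then that a join can be made small.

\begin{lemma}\label{push}
Let $a<b$ and $x_1,\dots,x_n\not\leq b$. Then there is $p$ with $a\leq p<b$ and $p\vee x_i\geq b$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $p=a$ when $n=0$. Suppose that $p$ works for $x_1,\dots,x_{n-1}$, and put $y=p\vee x_n$. If $y\geq b$ we are done. Otherwise $y\perp b$. The square $\langle b,y\rangle$ is a copy of a square inside $N_5$, so there is a pentagon $(p',b,y)$. Then $p\leq b\wedge y\leq p'<b$ and $p'\vee x_n=p'\vee y\geq b$.
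\end{proof}

\begin{lemma}\label{shrink}
Let $b\leq v$ and $x\not\leq v$. Then there is $x'\in[b\wedge x,x]$ with $x'\not\leq v$ and $(b\vee x')\wedge v=b$.
\end{lemma}

\begin{proof}
Put $o=b\wedge x$. On replacing $x$ by a complement of $x\wedge v$ in $[o,x]$, we may assume that $x\wedge v=o$. Let $c=(b\vee x)\wedge v$. If $c=b$, take $x'=x$. Otherwise $(b,c,x)$ is a pentagon, and it suffices to find $x'$ with
\begin{equation}\label{eq:shrink}
c\wedge x<x'\leq x\quad\text{and}\quad (b\vee x')\wedge c=b.
\end{equation}
Indeed, we then have $x'\wedge v=o<x'$, and $(b\vee x')\wedge v$ lies below $c$ and so equals $b$.

It is enough to achieve \eqref{eq:shrink} for one pentagon. In a copy of $C_3\times C_2$ let $b=(1,0)$, $c=(2,0)$ and $x'=(0,1)$. The chain $x'<b\vee x'<c\vee x'$ is a copy of the lowest three elements of the long side of $N_5$. So there is $x$ with $x\wedge(c\vee x')=x'$ and $x\vee b\vee x'\geq c\vee x'$. Then $x\geq x'$, $c\wedge x=c\wedge x'=(0,0)$ and $b\vee x\geq c$. Hence $(b,c,x)$ is a pentagon satisfying \eqref{eq:shrink}.
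\end{proof}

\begin{corollary}\label{split}
If $x\not\leq v$ then there are $x_1,x_2\leq x$ with $x_1,x_2\not\leq v$ and $(v\vee x_1)\wedge(v\vee x_2)=v$. In particular, $x_1\not\leq v\vee x_2$ and $x_2\not\leq v\vee x_1$.
\end{corollary}

\begin{proof}
We first find $x_1\leq x$ with $x_1\not\leq v$ and $x\not\leq v\vee x_1$. If $v<x$, use density. If $v\perp x$, extend $\langle x,v\rangle$ to a copy of $C_3\times C_2$ with $x=(2,0)$ and $v=(0,1)$, and take $x_1=(1,0)$. Now obtain $x_2$ by applying Lemma \ref{shrink} to $v\leq v\vee x_1$ and $x$.
\end{proof}

\begin{lemma}\label{cube}
Let $b\perp c$, and suppose that $x\geq b\wedge c$ and $x\not\leq b\vee c$. Then there is $x'\in[b\wedge c,x]$ such that $b,c,x'$ are the atoms of a cube.
\end{lemma}

\begin{proof}
Put $a=b\wedge c$ and $v=b\vee c$. After two applications of Lemma \ref{shrink} we may assume that $(b\vee x)\wedge v=b$ and $(c\vee x)\wedge v=c$. Let $y=(b\vee x)\wedge(c\vee x)$. The pairwise joins of $b,c,y$ are $v,b\vee x,c\vee x$, and the pairwise meets of the latter are $b,c,y$. Since $b,c,y>a$, these are the atoms of a cube. In particular, $L$ contains a cube.

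If $y=x$ we are done. Otherwise $\langle b,c,x\rangle$ consists of this cube and one further element $x$, where $a<x<y$, $b\vee x=b\vee y$ and $c\vee x=c\vee y$. These conditions determine its isomorphism type, so it is enough to find $x'$ for one such sublattice. By Lemma \ref{basic} (ii), $L$ contains a copy of $C_2\times C_2\times C_3$. In it let
\[ b=(1,0,0),\quad c=(0,1,0),\quad x'=(0,0,1),\quad y=(0,0,2). \]
Lemma \ref{push} gives $x$ with $x'\leq x<y$, $b\vee x\geq y$ and $c\vee x\geq y$, as required.
\end{proof}

We can now make some joins large while keeping another one small.

\begin{lemma}\label{protect}
Let $b\wedge c=a<b$ and $x_1,\dots,x_n\not\leq b\vee c$. Then there is $p$ such that $a\leq p<b$, $(p\vee c)\wedge b=p$ and $p\vee x_i\geq b$ for all $i$.
\end{lemma}

\begin{proof}
First let $n=1$ and write $x=x_1$. If $c=a$ then Lemma \ref{push} applies, so suppose that $c\perp b$. We may replace $x$ by $x\vee a$, and then by any smaller element. By Lemma \ref{cube} we may therefore assume that $b,c,x$ are the atoms of a cube, and it is enough to find $p$ for one cube.

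Take a pentagon $(p,b,x)$ and put $v=b\vee x$. Choose $w>v$ and let $y$ be a complement of $v$ in $[p,w]$. Lemma \ref{cube} gives $c\leq y$ such that $b,x,c$ are the atoms of a cube. Then $p\vee x\geq b$ and $(p\vee c)\wedge b\leq y\wedge v=p$.

For the inductive step, suppose that $p$ works for $x_1,\dots,x_{n-1}$. Apply the case $n=1$ to $x_n$, with $p$ in place of $a$ and $p\vee c$ in place of $c$.
\end{proof}

\begin{lemma}\label{open}
Let $d\leq v$ and $d\not\leq e$. Then there is $d'\leq d$ with $d'\not\leq e$ and
\[ v\wedge(d'\vee e)=(v\wedge e)\vee d'. \]
\end{lemma}

\begin{proof}
Replacing $v$ by $v\wedge(d\vee e)$ changes neither side, so assume that $v\leq d\vee e$. Put $w=(v\wedge e)\vee d$. If $w=v$, take $d'=d$. Suppose that $w<v$. Then $e\not\leq v$, and $C=\{d\wedge e,\,v\wedge e,\,e\}$ is a chain with two or three elements. By Lemma \ref{ladder}, $C$ and $d$ generate a copy of $C\times C_2$. The lattice $\langle d,e,v\rangle$ consists of this copy and the element $v$, where $w<v<d\vee e$ and $v\wedge e=w\wedge e$. Its isomorphism type depends only on $k=|C|$, so it is enough to treat one example for each $k$.

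In a copy of $C_k\times C_3$ let
\[ e=(k-1,0),\quad d=(0,2),\quad d'=(0,1),\quad w=(k-2,2). \]
Since $d'\vee e\not\geq w$, the dual of Lemma \ref{push} gives $v$ with $w<v\leq d\vee e$ and $v\wedge(d'\vee e)\leq w$. Then $v\wedge(d'\vee e)=(k-2,1)$ and $v\wedge e=(k-2,0)$. So $\langle d,e,v\rangle$ has the required type, and $d'$ is as required.
\end{proof}

\subsection{Identities}

In a free lattice, an inequality $p_1\wedge p_2\leq q_1\vee q_2$ holds only if some $p_i$ is below $q_1\vee q_2$ or some $q_k$ is above $p_1\wedge p_2$. We shall show that in $L$ any other inequality of this form can be destroyed by slightly raising the $p_i$ and lowering the $q_k$. The following lemma deals with the $p_i$, and its dual deals with the $q_k$.

\begin{lemma}\label{half}
Let $r\wedge s=u$ and $r\vee s=v$, where $r\neq u$, and put $M=\{u,r,s,v\}$. Suppose that $e\wedge v=s$, and that $p_1,p_2\in[u,e]$ satisfy $p_1,p_2\not\leq v$. Then there are elements $p_i'\in[u,p_i]$ such that $A=\langle M,e,p_1',p_2'\rangle$ satisfies $A\cap[u,v]=M$, and elements $g,h$ such that
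\begin{gather}
u<g<h<r,\qquad (g\vee s)\wedge r=g,\qquad (h\vee s)\wedge r=h,\label{eq:rungs}\\
g\vee p_i'\geq h\quad(i=1,2),\qquad (h\vee e)\wedge v=h\vee s.\label{eq:upper}
\end{gather}
\end{lemma}

\begin{proof}
Apply Corollary \ref{split} to $p_1\not\leq v$ to obtain $x_1$ and $x_2$. As $p_2\not\leq v$, we have $p_2\not\leq v\vee x_j$ for some $j$. Lemma \ref{shrink}, applied to $r\leq v$ and $x_j\vee u$, gives $p_1'\in[u,p_1]$ with
\[ p_1'\not\leq v,\qquad (r\vee p_1')\wedge v=r,\qquad p_2\not\leq v\vee p_1'. \]
Applied next to $r\vee p_1'\leq v\vee p_1'$ and $p_2$, it gives $p_2'\in[u,p_2]$ with $p_2'\not\leq v$ such that $t=r\vee p_1'\vee p_2'$ satisfies $t\wedge(v\vee p_1')=r\vee p_1'$. Hence $t\wedge v=r$.

Every generator of $A$ lies in both of the sublattices $\dn t\cup\up s$ and $\dn e\cup\up r$. So any $y\in A\cap[u,v]$ satisfies $y\leq r$ or $y\geq s$, and also satisfies $y\leq s$ or $y\geq r$. The four cases give $y=u$, $r$, $s$ or $v$. Thus $A\cap[u,v]=M$.

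Consider the chain $C=\{u,s,e\}$, where possibly $u=s$. We have $r\wedge e=u\neq r$ and $(s\vee r)\wedge e=s$, so $C$ and $r$ generate a copy of $C\times C_2$ by Lemma \ref{ladder}. Extend it to a copy of $C\times C_3$ by inserting a middle layer, and let $h$ be the least element of that layer. Then
\[ u<h<r,\qquad h\not\leq e,\qquad (h\vee s)\wedge r=h,\qquad (h\vee e)\wedge v=h\vee s. \]
Since $h\wedge s=u$ and $p_i'\not\leq h\vee s$, Lemma \ref{protect} gives $g$ with $u\leq g<h$, $(g\vee s)\wedge h=g$ and $g\vee p_i'\geq h$. Here $g\neq u$, because $u\vee p_1'\leq e$. Finally, $(g\vee s)\wedge r$ lies below $(h\vee s)\wedge r=h$, and so it equals $g$.
\end{proof}

\begin{proposition}\label{break}
Suppose that $d\not\leq e$ and that, for $i,k\in\{1,2\}$,
\[ p_i\leq e,\qquad d\leq q_k,\qquad p_i\not\leq q_1\vee q_2,\qquad p_1\wedge p_2\not\leq q_k. \]
Then there are $d'\leq d$ and $e'\geq e$ with $d'\leq e'$ and
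\[ (p_1\vee d')\wedge(p_2\vee d')\not\leq(q_1\wedge e')\vee(q_2\wedge e'). \]
\end{proposition}

\begin{proof}
Put $u=p_1\wedge p_2$ and $v_0=q_1\vee q_2$. If $u\not\leq v_0$, take $d'=d\wedge e$ and $e'=e$. Suppose then that $u\leq v_0$. By Lemma \ref{shrink}, followed by Lemma \ref{open}, we may decrease $d$ so that $d\not\leq e$ still holds and
\[ (u\vee d)\wedge e=u,\qquad v_0\wedge(d\vee e)=(v_0\wedge e)\vee d. \]
Define
\[ v=v_0\wedge(d\vee e),\qquad r=u\vee d,\qquad s=v\wedge e,\qquad \bar q_k=q_k\wedge(d\vee e). \]
Then $r\wedge s=u$ and $r\vee s=v$. Also $r\neq u$ and $s\neq v$, because $d\not\leq e$. Let $M=\{u,r,s,v\}$.

Lemma \ref{half} gives a f.g.\ sublattice $A\subseteq\up u$ with $A\cap[u,v]=M$, which contains $e$ and elements $p_i'\leq p_i$. It also gives a pair $(g,h)$ satisfying \eqref{eq:rungs} and \eqref{eq:upper}.

We have $d\vee u=r$, $\bar q_k\in[d,v]$ and $\bar q_k\not\geq u$. So the dual of Lemma \ref{half} applies, with $(v,u,s,r,d,\bar q_1,\bar q_2)$ in place of $(u,v,r,s,e,p_1,p_2)$. It gives a f.g.\ sublattice $B\subseteq\dn v$ with $B\cap[u,v]=M$, which contains $d$ and elements $q_k'\geq\bar q_k$. It also gives elements $v>g^*>h^*>s$ with
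\[ (g^*\wedge r)\vee s=g^*,\quad (h^*\wedge r)\vee s=h^*,\quad g^*\wedge q_k'\leq h^*,\quad (h^*\wedge d)\vee u=h^*\wedge r. \]
Put $g_0=h^*\wedge r$ and $h_0=g^*\wedge r$. Then $(g_0,h_0)$ satisfies \eqref{eq:rungs}, and it also satisfies the conditions
\begin{equation}\label{eq:lower}
(h\vee s)\wedge q_k'\leq g\vee s\quad(k=1,2),\qquad (g\wedge d)\vee u=g.
\end{equation}

Any pair satisfying \eqref{eq:rungs} generates, together with $M$, a copy of $C_4$ if $s=u$, and a copy of $C_4\times C_2$ otherwise (Lemma \ref{ladder}). Hence there is an isomorphism $\langle M,g_0,h_0\rangle\to\langle M,g,h\rangle$ which fixes $M$ pointwise and sends $(g_0,h_0)$ to $(g,h)$. The parameters in \eqref{eq:rungs} and \eqref{eq:upper} lie in $A$, and those in \eqref{eq:lower} lie in $B$. By Proposition \ref{patch} there is a single pair, which we again call $(g,h)$, satisfying \eqref{eq:rungs}, \eqref{eq:upper} and \eqref{eq:lower}.

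Let $d'=g\wedge d$ and $e'=h\vee e$. Then $d'\leq e'\leq r\vee e=d\vee e$. Therefore
\begin{gather*}
p_i\vee d'\geq p_i'\vee u\vee d'=p_i'\vee g\geq h,\\
q_k\wedge e'=\bar q_k\wedge v\wedge e'=\bar q_k\wedge(h\vee s)\leq g\vee s.
\end{gather*}
Since $h\not\leq g\vee s$ by \eqref{eq:rungs}, the result follows.
\end{proof}

To use this repeatedly, we keep a lower and an upper bound for each variable, and we keep a pair $d\not\leq e$ in reserve.

\begin{definition}
A \textit{box} is a pair $(\mathbf a,\mathbf b)$ of $n$-tuples from $L$ such that $a_j\leq b_j$ for all $j$ and $b_1\wedge\dots\wedge b_n\not\leq a_1\vee\dots\vee a_n$. A \textit{sub-box} is a box $(\mathbf a',\mathbf b')$ with $a_j\leq a_j'$ and $b_j'\leq b_j$ for all $j$. For lattice terms $\sigma,\tau$ in $X_1,\dots,X_n$, the box \textit{separates} $(\sigma,\tau)$ if $\sigma(\mathbf a)\not\leq\tau(\mathbf b)$.
\end{definition}

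Terms are monotone. So if a box separates $(\sigma,\tau)$, then so does each of its sub-boxes, and $\sigma(\mathbf a)\not\leq\tau(\mathbf a)$. An inequality between terms is \textit{valid} if it holds in all lattices.

\begin{lemma}\label{start}
There is a box which separates $(\sigma,\tau)$ whenever $\sigma\leq\tau$ is not valid and one of $\sigma,\tau$ is a variable.
\end{lemma}

\begin{proof}
There are arbitrarily large finite families in $L$ in which no member is below the join of the others. Indeed, start with an incomparable pair, and use Corollary \ref{split} to replace a member $x$ by two members, taking $v$ to be the join of the others. Take such a family, consisting of an element $x_*$ and an element $x_S$ for each $S\subseteq\{1,\dots,n\}$. Let $y_*$ and $y_S$ be the joins of all members other than $x_*$ and $x_S$, respectively. Put
\[ a_j=\bigvee_{S\ni j}x_S,\qquad b_j=\bigwedge_{S\not\ni j}y_S. \]
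Then $a_j\leq b_j$, $x_*\leq b_j$ and $a_j\leq y_*$ for all $j$, so $(\mathbf a,\mathbf b)$ is a box.

Let $\chi_S\in C_2^n$ be the characteristic tuple of $S$. By induction on terms, $\sigma(\chi_S)=1$ implies $x_S\leq\sigma(\mathbf a)$, and $\tau(\chi_S)=0$ implies $\tau(\mathbf b)\leq y_S$. So the box separates every pair $(\sigma,\tau)$ for which $\sigma\leq\tau$ fails in $C_2$. Another induction shows that if $\tau(\chi_{\{j\}})=1$ then $X_j\leq\tau$ is valid. Hence an inequality $X_j\leq\tau$ which is not valid fails in $C_2$. The same holds for $\sigma\leq X_j$ by duality.
\end{proof}

\begin{theorem}\label{free}
Let $L$ be a homogeneous non-modular lattice. Given finitely many inequalities in $X_1,\dots,X_n$, none of them valid, there is an $n$-tuple in $L$ at which they all fail.
\end{theorem}

\begin{proof}
Fix the box of Lemma \ref{start}. It suffices to prove that, if $\sigma\leq\tau$ is not valid, then each of its sub-boxes has a further sub-box which separates $(\sigma,\tau)$. We use induction on the total length of $\sigma$ and $\tau$.

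If either term is a variable there is nothing to prove. If $\sigma=\sigma_1\vee\sigma_2$, then some $\sigma_i\leq\tau$ is not valid, and a box which separates $(\sigma_i,\tau)$ also separates $(\sigma,\tau)$. The case where $\tau$ is a meet is dual.

There remains the case $\sigma=\sigma_1\wedge\sigma_2$, $\tau=\tau_1\vee\tau_2$. None of the four inequalities $\sigma_i\leq\tau$ and $\sigma\leq\tau_k$ is valid. Using the inductive hypothesis four times, we pass to a sub-box $(\mathbf a,\mathbf b)$ which separates all four pairs. Put
\[ p_i=\sigma_i(\mathbf a),\qquad q_k=\tau_k(\mathbf b),\qquad d=\bigwedge_j b_j,\qquad e=\bigvee_j a_j. \]
By Corollary \ref{split} there are $d_1,d_2\leq d$ with $d_1\not\leq e\vee d_2$ and $d_2\not\leq e\vee d_1$. Apply Proposition \ref{break}, with $d_1$ and $e\vee d_2$ in place of $d$ and $e$, to obtain $d'\leq d_1$ and $e'\geq e\vee d_2$. Define
\[ a_j'=a_j\vee d',\qquad b_j'=b_j\wedge e'. \]
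Each of $a_j,d'$ is below each of $b_j,e'$, so $a_j'\leq b_j'$. Moreover $d_2\leq b_j'$ and $a_j'\leq e\vee d_1$ for all $j$. Hence $(\mathbf a',\mathbf b')$ is a sub-box. We have $\sigma_i(\mathbf a')\geq p_i\vee d'$ and $\tau_k(\mathbf b')\leq q_k\wedge e'$, and so $\sigma(\mathbf a')\not\leq\tau(\mathbf b')$.
\end{proof}

\begin{corollary}\label{noidentity}
Let $L$ be a homogeneous lattice which is not distributive. Then $L$ satisfies no non-trivial identity, every finite sublattice of a free lattice embeds in $L$, and $L$ is not ULF.
\end{corollary}

\begin{proof}
By Proposition \ref{modular}, $L$ is not modular. By Theorem \ref{free}, for each finite subset $F$ of a f.g.\ free lattice, some homomorphism from that lattice to $L$ is injective on $F$. This proves the first two claims. The third follows because the free lattice on three generators is infinite.
\end{proof}

\begin{corollary}\label{classes}
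An amalgamation class of lattices either consists of distributive lattices or generates the variety of all lattices.
\end{corollary}

\begin{proof}
Suppose that the class has a non-distributive member. A f.g.\ lattice has countably many f.g.\ sublattices, and countably many embeddings into any other f.g.\ lattice. So by repeatedly adding f.g.\ sublattices and amalgams, we place this member in an amalgamation subclass with countably many isomorphism types. By Corollary \ref{noidentity}, each non-trivial identity fails in the limit of the subclass, and hence in one of its members.
\end{proof}

The f.g.\ members of a variety with the amalgamation property form an amalgamation class. Corollary \ref{classes} therefore contains the theorem of Day and Je\v{z}ek.

\section{Quantifier elimination}

A lattice with quantifier elimination is not assumed to be ULF, so Corollary \ref{noidentity} does not rule out non-distributive examples. We do so by building two long `herringbones' which short terms cannot tell apart. Unbounded iterations are a familiar obstruction to quantifier elimination; compare \cite{KM}, which deals with varieties. The point here is to find the configurations inside an arbitrary homogeneous non-modular lattice.

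\begin{lemma}\label{crest}
Let $L$ be homogeneous and non-modular. The conditions
\begin{equation}\label{eq:crest}
\begin{gathered}
y\leq b\leq l\vee r,\qquad y<l,\qquad y<r,\\
l\wedge(r\vee b)=y=r\wedge(l\vee b),\qquad (l\vee b)\wedge(r\vee b)=b
\end{gathered}
\end{equation}
have a solution in $L$ with $y=b$, and a solution with $y<b$.
\end{lemma}

\begin{proof}
For the first solution take $l\perp r$ and $y=b=l\wedge r$. For the second, take a cube with least element $y$ and atoms $c,b,r$, and put $w=c\vee b$. The squares $A=\langle w,c\vee r\rangle$ and $B=\langle b,c\rangle$ form a gluing with overlap $\{c,w\}$. By Lemma \ref{push} and its dual there are $z$ and $z'$, both strictly between $c$ and $w$, with $z\vee(c\vee r)\geq w$ and $z'\wedge b\leq c$. By Proposition \ref{patch}, a single element $l$ between $c$ and $w$ has both properties.

Thus $l\vee r\geq b$, $l\wedge b=y$ and $l\vee b=w$. Also $l\wedge(r\vee b)=l\wedge w\wedge(r\vee b)=l\wedge b=y$. The other conditions hold in the cube.
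\end{proof}

\begin{proposition}\label{noqe}
A homogeneous non-modular lattice $L$ does not have quantifier elimination.
\end{proposition}

\begin{proof}
Fix an even $n\geq 2$ and a solution of \eqref{eq:crest}. Choose a chain $z_0<\dots<z_n=y$, and put $w_n=l$ and $w_{n+1}=r$. For $k=n-1,\dots,0$ in turn we choose $w_k$ with
\begin{equation}\label{eq:bones}
w_k\wedge y=z_k,\qquad w_k\vee z_{k+1}=w_{k+2}.
\end{equation}
Note that this forces $w_k\not\leq y$. For $w_{n-1}$ take a complement of $y$ in $[z_{n-1},r]$. For $k\leq n-2$, the chain $z_k<z_{k+1}<z_{k+2}<w_{k+2}$ is a copy of the long side of $N_5$. So there is $w_k$ with $w_k\wedge z_{k+2}=z_k$ and $w_k\vee z_{k+1}=w_{k+2}$, and \eqref{eq:bones} follows since $w_{k+2}\wedge y=z_{k+2}$.

Put $b_0=l\vee b$, $b_1=r\vee b$ and $t=l\vee r$. Then $\{b,b_0,b_1,t\}$ is a square lying above every $z_i$. The $w_i$ of even index form a chain below $l$, and those of odd index form a chain below $r$. For $i,j<n$ and $\epsilon\in\{0,1\}$, equations \eqref{eq:crest} and \eqref{eq:bones} give the following rules, in which congruences are modulo $2$.
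\begin{enumerate}[label=(\alph*)]
\item $w_i\wedge z_j=z_{\min(i,j)}$ and $w_i\vee z_j=w_k$, where $k$ is least such that $k\geq\max(i,j)$ and $k\equiv i$.
\item If $i\not\equiv j$, then $w_i\wedge w_j=z_{\min(i,j)}$ and $w_i\vee w_j=t$.
\item If $i\equiv\epsilon$, then $w_i\wedge b=w_i\wedge b_{1-\epsilon}=z_i$, $w_i\vee b=b_\epsilon$ and $w_i\vee b_{1-\epsilon}=t$.
\end{enumerate}
For the join in (b), observe that by \eqref{eq:bones} the smaller index can be raised by two without changing the join, until the indices are $n$ and $n+1$. The elements $b,b_0,b_1,t$ and $z_i,w_i$ $(i<n)$ are distinct, as one sees by taking meets with $b$.

These rules do not depend on which solution of \eqref{eq:crest} was chosen, and each operation raises the largest index of a $z_i$ or $w_i$ by at most one. Hence the triples $(w_0,w_1,b)$ obtained from the two solutions in Lemma \ref{crest} satisfy the same equations between terms with at most $n-2$ operation symbols.

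Now let $\psi(X_0,X_1,Y)$ be the formula stating that there exists $Z<Y$ with
\[ (Z\vee X_0)\wedge Y=Z=(Z\vee X_1)\wedge Y. \]
If $y<b$ then $\psi(w_0,w_1,b)$ holds, with witness $Z=y$. Suppose that $y=b$ and that $Z$ is a witness. Then $Z\geq w_1\wedge b=z_1$. If $Z\geq z_k$ with $1\leq k<n$, then by (a) one of $Z\vee w_0$ and $Z\vee w_1$ lies above $w_{k+1}$, and so $Z\geq z_{k+1}$. Thus $Z\geq z_n=b$, a contradiction. So $\psi$ distinguishes the two triples. As $n$ was arbitrary, $\psi$ is not equivalent in $L$ to a quantifier-free formula.
\end{proof}

\begin{theorem}\label{qe}
A lattice of any cardinality has quantifier elimination if and only if it is trivial or elementarily equivalent to $\mathbb Q$ or $\mathbb D$.
\end{theorem}

\begin{proof}
The three lattices are homogeneous and ULF, so they have quantifier elimination. Conversely, a complete theory in a countable language has a countable model $L$ in which finite tuples of the same type lie in the same orbit. If the theory has quantifier elimination, then $L$ is homogeneous. Now apply Propositions \ref{noqe}, \ref{modular} and \ref{distributive}.
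\end{proof}

Together with Corollary \ref{noidentity}, these results give our main classification.

\begin{theorem}[Classification Theorem]\label{main}
For a homogeneous lattice $L$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $L$ satisfies a non-trivial identity;
\item $L$ is ULF;
\item $L$ is $\aleph_0$-categorical;
\item $L$ has quantifier elimination;
\item $L$ is distributive;
\item $L$ is trivial or isomorphic to $\mathbb Q$ or $\mathbb D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (vi) implies all the others, and (iii) implies (ii). Each of (i) and (ii) implies (v) by Corollary \ref{noidentity}, and (iv) implies (v) by Theorem \ref{qe}. Finally, (v) implies (vi) by Proposition \ref{distributive}.
\end{proof}

\section{The locally finite case}

It is natural to ask whether Corollary \ref{noidentity} can be strengthened to say that $L$ embeds every finite lattice. If so, the four locally finite examples listed in \cite{AT} would be the only ones. We show that this is far from true.

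An element of a lattice is \textit{doubly reducible} if it is both the join of an incomparable pair and the meet of an incomparable pair. The next lemma uses the doubling construction of Day \cite{Day}.

\begin{lemma}\label{double}
Any embeddings $A\to B_i$ $(i=1,2)$ of finite lattices can be amalgamated in a finite lattice whose doubly reducible elements all lie in the image of $B_1$ or of $B_2$.
\end{lemma}

\begin{proof}
Let $D$ be a finite amalgam, and let $P$ be the union of the images of $B_1$ and $B_2$. Order the set
\[ D'=(D\times\{0\})\cup((D\setminus P)\times\{1\}) \]
lexicographically. Elements $(x,i)$ and $(y,j)$ are incomparable exactly when $x\perp y$. In that case their join is $(x\vee y,0)$, and their meet is $(x\wedge y,0)$ if $x\wedge y\in P$ and $(x\wedge y,1)$ otherwise. So $D'$ is a lattice, and $x\mapsto(x,0)$ is an embedding on the image of each $B_i$. No element $(x,1)$ is the join of an incomparable pair, and no element $(x,0)$ with $x\notin P$ is the meet of one.
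\end{proof}

For an odd prime $p$, let $\mathcal P_p$ be the lattice of subspaces of $\mathbb F_p^4$. We call the subspaces of dimension one, two and three \textit{points}, \textit{lines} and \textit{planes}. Every line is doubly reducible.

\begin{lemma}\label{space}
Let $p$ and $q$ be odd primes.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item The lines of $\mathcal P_p$ are not covered by two proper sublattices.
\item If $\mathcal P_p$ embeds in $\mathcal P_q$ then $p=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $N=(p+1)(p^2+1)$ points and $(p^2+1)(p^2+p+1)$ lines. Each line contains $p+1$ points, and each point lies on $p^2+p+1$ lines. Let $S$ be a proper sublattice, with $m$ points and $\ell$ lines.

A point outside $S$ lies on at most one line of $S$, and a line outside $S$ contains at most one point of $S$. Since the points generate $\mathcal P_p$, some point lies outside $S$. Counting along the lines through it gives $m\leq(p+1)+(p^2+p)=(p+1)^2$. Counting incidences between all points and the lines of $S$ gives
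\[ \ell(p+1)\leq m(p^2+p+1)+(N-m), \]
whence $\ell\leq p^3+3p^2+p+1$. The total number of lines therefore exceeds $2\ell$ by at least $p^4-p^3-4p^2-p-1$, which is positive for $p\geq3$.

(ii) Comparing sizes gives $p\leq q$. Both lattices are graded of length four, so an embedding preserves dimension. It therefore sends four coplanar points, no three of them collinear, to four points of the same kind. Over the prime field $\mathbb F_q$, such a quadrangle generates every point of its plane. Hence $q^2+q+1\leq p^2+p+1$.
\end{proof}

\begin{theorem}\label{many}
For each set $\Sigma$ of odd primes, the finite lattices which embed no $\mathcal P_p$ with $p\in\Sigma$ form an amalgamation class. Consequently, there are $2^{\aleph_0}$ pairwise non-isomorphic locally finite homogeneous lattices.
\end{theorem}

\begin{proof}
The class is non-empty and closed under sublattices. Amalgamate two members $B_1$ and $B_2$ as in Lemma \ref{double}, and identify them with their images. Suppose that the amalgam has a sublattice $X\cong\mathcal P_p$ with $p\in\Sigma$. The lines of $X$ are doubly reducible in the amalgam, so they are covered by $X\cap B_1$ and $X\cap B_2$, each of which is a sublattice or empty. By Lemma \ref{space} (i), $X$ is contained in $B_1$ or in $B_2$, a contradiction.

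Let $L_\Sigma$ be the limit of the class. It is locally finite, and by Lemma \ref{space} (ii) it embeds $\mathcal P_q$ exactly when $q\notin\Sigma$. So distinct sets $\Sigma$ give non-isomorphic lattices.
\end{proof}

Each $L_\Sigma$ contains a pentagon, and so by Theorem \ref{main} it generates the variety of all lattices. Thus a non-distributive homogeneous lattice must embed every finite sublattice of a free lattice, but may omit any chosen collection of the lattices $\mathcal P_p$. We do not know where the boundary lies.

\medskip
\noindent{\bf Open Problem.} Determine the finite lattices which embed in every non-distributive homogeneous lattice.

\end{document}
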